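\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\spn}{span}

\title{\textbf{List-recovery near capacity:\\ arbitrary codes and random linear codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly random code whose rate is $\eps$ below list-recovery capacity has lists of size about $\log_q\binom q\ell/\eps$. We ask how this changes for other codes.

First, we show that for $3\le\ell<q$, \emph{no} code attains the capacity of zero-error list-recovery with bounded lists: lists of size $\Omega_q(\log\log(1/\eps))$ are unavoidable. More generally, if the zero-error list-of-two capacity of a channel vanishes, then no fixed list size attains Elias's limiting capacity, unless that limit is also zero.

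Second, we determine the list size of a random \emph{linear} code up to an additive constant whenever $\gcd(\ell,q)=1$, and in particular over all prime fields. It is smaller than that of a random code, as Resch and Yuan expected, but it can exceed their lower bound and it depends on the divisors of $q-1$. Over extension fields the comparison with random codes can be reversed.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be an alphabet of size $q$, let $1\le\ell<q$, and let $0\le p<1-\ell/q$. A sequence of $\ell$-element sets $K_1,\dots,K_n\subseteq\Sigma$ defines a \emph{ball}, which consists of the words $x\in\Sigma^n$ with $x_i\notin K_i$ for at most $pn$ indices $i$. The \emph{list size} $\LS(C)$ of a code $C\subseteq\Sigma^n$ is the largest number of codewords in a ball, and $C$ is $(p,\ell,L)$-list-recoverable if $\LS(C)<L$. Put
\[
h=(1-p)\log_q\frac{\ell}{1-p}+p\log_q\frac{q-\ell}{p},\qquad \kappa=\log_q\binom q\ell .
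\]
The best possible rate tends to the \emph{capacity} $1-h$ as $L\to\infty$.

For uniformly random codes we know how this limit is approached. Guruswami, Mosheiff, Resch, Silas and Wootters \cite{GMRSW} expressed the threshold rate as an entropy maximum, and at rate $1-h-\eps$ the list size is about $\kappa/\eps$ (see \cite{RY}). Two comparisons suggest themselves. Can a well-chosen code reach capacity with a fixed list size? And does linearity help or hurt a random code?

\subsection{Contributions}

\paragraph{Bounded lists do not reach zero-error capacity.}
For $p>0$, the first question is addressed by arguments of Elias--Bassalygo type \cite{Bli,RYZ}. They find many codewords in a slightly larger ball and then move its center to reduce the number of errors. For $p=0$ every error must be removed, and these arguments give nothing. To our knowledge, no lower bound tending to infinity as $\eps\to0$ was known for any fixed $(q,\ell)$.

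\begin{theorem}\label{thm:all-intro}
Let $3\le\ell<q$ and $L\ge2$. For all large $n$, every $(0,\ell,L)$-list-recoverable code in $\Sigma^n$ has rate less than
\[
1-\log_q\ell-q^{-(4q)^{qL}} .
\]
In particular, long codes within $\eps$ of capacity have list size $\Omega_q(\log\log(1/\eps))$.
\end{theorem}

This is a special case of Theorem~\ref{thm:all}, which covers every discrete memoryless channel in which any three inputs, but not all inputs, share an output. The case $\ell=q-1$ is the $q/(q-1)$ channel of Elias \cite{Eli}. For every $q\ge4$ and every list size, we thus improve his upper bound $O\bigl((q/(q-1))^n\bigr)$ on the size of a code by an exponential factor.

\paragraph{The list size of random linear codes.}
Now let $q$ be a prime power. Call an integer $g\ge2$ \emph{admissible} if $g\mid q-1$ and $\ell\equiv0$ or $1\pmod g$. Define
\[
c_1=\kappa-(1-h),\qquad c_g=g\log_q\binom{(q-1)/g}{\lfloor\ell/g\rfloor}\quad\text{for admissible }g,
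\]
and let $c$ be the largest of these numbers.

\begin{theorem}\label{thm:rlc}
Suppose that $p>0$ or $\ell\nmid q$. There is a constant $B=B(q,\ell,p)$ such that for every small enough $\eps>0$, a random linear code $C\subseteq\F_q^n$ of rate $1-h-\eps$ satisfies the following with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item If $\gcd(\ell,q)=1$, then $\;c/\eps-B\le\LS(C)\le c/\eps+B$.
\item In all cases, $\;c_1/\eps-B\le\LS(C)\le B/\eps$.
\end{enumerate}
\end{theorem}

In the language of thresholds, part 1 says that the threshold rate for $(p,\ell,L)$-list-recovery is $1-h-c/L+O(1/L^2)$. Some hypothesis on $(p,\ell)$ is needed, because lists can be exponential in $1/\eps$ when $p=0$ and $\F_q$ has a subfield of size $\ell$ \cite{GLMRSW}.

\paragraph{Random codes versus random linear codes.}
Resch and Yuan \cite{RY} proved the lower bound with constant $c_1$, and considered it likely that random linear codes outperform random codes. When $\gcd(\ell,q)=1$, Theorem~\ref{thm:rlc} confirms this. Indeed $c_1<\kappa$, and $c_g\le\log_q\binom{q-1}{g\lfloor\ell/g\rfloor}<\kappa$ by the identities of Vandermonde and Pascal. However, $c_1$ is not always the right constant. For $(q,\ell,p)=(7,2,0)$ we have $c_1=\log_76$ and $c=\log_79$, and $c>c_1$ persists for small $p>0$.

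Without coprimality, the expectation is false even in the presence of errors.

\begin{proposition}\label{prop:subfield}
Suppose that $\F_q$ has a proper subfield of size $\ell\ge3$, that $p>0$, and that $h<\log_q(q-1)$. Then in the setting of Theorem~\ref{thm:rlc},
\[
\LS(C)\ge\frac{\ell(\ell-1)\bigl(\log_q(q-1)-h\bigr)}{\eps}-O(1).
\]
\end{proposition}

For $q=\ell^2$, large $\ell$ and small $p$, the numerator is about $\ell^2/2$, whereas $\kappa\le\ell$.

\subsection{Technical overview}

\paragraph{Arbitrary codes.}
We begin with a ball of zero radius and the codewords that miss it in exactly $r\approx\eps n$ coordinates. There are roughly $(n/r)^r$ of them. Prescribing the \emph{position} of a miss costs a factor of about $n/r$, while prescribing the \emph{symbol} at a known position costs only $q$.

We pick words one at a time. After each choice we shrink the family, so that its undetermined misses lie in a set on which the chosen word is constant, and so that it is constant on the misses of the chosen word. Many chosen words use the same constant $a$. Wherever one of these words misses, their symbols read $a,\dots,a,b,b',\dots,b'$ in order of selection. Three symbols fit in one input list, so \emph{all} misses can be absorbed.

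\paragraph{Random linear codes.}
Viewed at a random coordinate, the codewords in a ball are random variables of entropy at most $h$ given the input list $K$. Every subspace of a random linear code of bounded dimension has entropy more than $h$ per dimension. The only source of this excess is $K$ itself, which supplies at most $\kappa$.

Linear relations among three or more list elements use up a constant amount of this budget, so there are few of them. Relations of the form $X'=\lambda X+u$ are different: they cost nothing exactly when $\lambda K+u=K$. A group of $g$ such symmetries multiplies the list by $g$ but reduces the entropy of $K$. This trade-off produces the constants $c_g$.

\subsection{Related work}

\paragraph{Limitations of arbitrary codes.}
Blinovsky \cite{Bli} showed that list-decoding near capacity needs lists of size $\Omega(\log(1/\eps))$. Resch, Yuan and Zhang \cite{RYZ} extended the underlying rate bound to list-recovery. For $p=0$, strong rate bounds are known when the list is short compared to the alphabet. These include the perfect hashing bounds \cite{FK,KM}, and the bound of Bhandari and Radhakrishnan \cite{BR} for $\ell=q-1$ and lists up to about $\frac16q\ln q$.

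Our first step, passing to words with exactly $r$ misses, is the Elias--Bassalygo reduction. Bhandari and Khetan \cite{BK} used it with constant $r$ to gain a polynomial factor for trifferent codes. The selection of words follows the pattern of the Erd\H{o}s--Rado proof of Ramsey's theorem \cite{ER}.

\paragraph{Random linear codes.}
We use the entropy criterion of \cite{MRRSW}, as did \cite{GLMRSW,RY}. The principle that sums of independent elements of a ball tend to leave the ball was used by Guruswami, H{\aa}stad and Kopparty \cite{GHK} to get lists of size $O(1/\eps)$ for $\ell=1$. Doron, Mosheiff, Resch and Ribeiro \cite{DMRR} obtained $O(1/\eps)$, without the sharp constant, for list-recovery from errors over all fields and from erasures over prime fields. Thus part 2 of Theorem~\ref{thm:rlc} is new only for $p=0$ over extension fields.

For $\ell=1$ we have $c=h$, and part 1 is a recent result of Silas \cite{Sil} and of Yuan and Zhu \cite{YZ}. When $q$ is allowed to grow exponentially in $1/\eps$, the behavior changes and linear codes need exponentially long lists \cite{LS}.

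\subsection{Future directions and open questions}

\paragraph{Input lists of size two?}
Theorem~\ref{thm:all-intro} does not cover $\ell=2$, and so says nothing about trifferent codes. Our proof needs the third symbol.

\paragraph{The true growth rate?}
We do not determine the optimal list size. The gap between our $\log\log(1/\eps)$ and the $O(1/\eps)$ of random codes remains very large.

\paragraph{The constant when $\gcd(\ell,q)>1$?}
Here input lists can also be invariant under translations. We obtain the order of the list size, but not its leading constant.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:all} treats arbitrary codes. Sections~\ref{sec:upper} and~\ref{sec:lower}, which are independent of it, prove the upper and lower bounds for random linear codes.

\section{Preliminaries}\label{sec:prelim}

Rates, entropies and divergences are taken to base $q$.

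\subsection{Zero-error list codes}

A channel with input alphabet $\Sigma$ is described by the family $\cK$ of sets of inputs that can produce a common output. This family contains all singletons and is closed under taking subsets.

\begin{definition}[Confusable set]
A set $S\subseteq\Sigma^n$ is \emph{confusable} if $\{x_i:x\in S\}\in\cK$ for every $i\in[n]$.
\end{definition}

Let
\[
\pi=\max_Q\ \min_{a\in\Sigma}\ \Pr_{K\sim Q}[a\in K],
\]
where $Q$ ranges over distributions on $\cK$. Elias \cite{Eli} showed that the best asymptotic rate of codes with no confusable $L$-element subset tends to $\log_q(1/\pi)$ as $L\to\infty$. Zero-error list-recovery is the case where $\cK$ consists of all sets of size at most $\ell$, and then $\pi=\ell/q$.

\subsection{Codewords as random variables}

A random linear code of rate $R$ is the kernel of a uniform $\lceil(1-R)n\rceil\times n$ matrix over $\F_q$. We identify a word $x\in\F_q^n$ with the random variable $x_i$, where $i\in[n]$ is uniform. If $U$ is a vector space of random variables, or of linear forms in given random variables, then $H(U)$ is the joint entropy of its elements.

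\begin{fact}[{\cite[Section 2]{MRRSW}}]\label{fact:mrrsw}
Fix $R\in(0,1)$ and an integer $b$, and let $C$ be a random linear code of rate $R$.
\begin{enumerate}
\item For each $\eta>0$, with probability $1-o(1)$, every subspace $U\subseteq C$ of dimension at most $b$ has $H(U)\ge(1-R-\eta)\dim U$.
\item Let $X$ be a random vector in $\F_q^b$ such that $H(U)>(1-R)\dim U$ for every nonzero space $U$ of linear forms in $X$. Let $\tau_n$ be row distributions of $n\times b$ matrices that converge to the law of $X$. Then with probability $1-o(1)$, some $b$ codewords of $C$ have joint law $\tau_n$.
\end{enumerate}
\end{fact}

For an $\ell$-set $K\subseteq\F_q$, let $\nu_K$ give mass $(1-p)/\ell$ to each element of $K$ and mass $p/(q-\ell)$ to each other element. The first mass is the larger one, and $H(\nu_K)=h$.

\begin{definition}[Close variable]
Let $K$ be a random $\ell$-set. A random variable $X$ is \emph{close} to $K$ if $\Pr[X\notin K]\le p$.
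\end{definition}

If $X$ is close to $K$, and $Z$ is any random variable that determines $K$, then
\begin{equation}\label{eq:gibbs}
H(X\mid Z)+\E\,D\bigl(P_{X\mid Z}\,\|\,\nu_K\bigr)=\E\log_q\frac1{\nu_K(X)}\le h .
\end{equation}

\section{Zero-error capacity is not attained with bounded lists}\label{sec:all}

\begin{theorem}\label{thm:all}
Suppose that $\cK$ contains all sets of size at most $3$ and does not contain $\Sigma$. Let $L\ge2$ and $\eps=q^{-(4q)^{qL}}$. For all large $n$, every code $C\subseteq\Sigma^n$ with $|C|\ge\pi^{-n}q^{-\eps n}$ has a confusable subset of size $L$.
\end{theorem}

Theorem~\ref{thm:all-intro} follows at once. For the rest of this section, suppose that $C$ is a counterexample. Note that $q\ge4$. Put
\[
T=qL,\qquad r=\lfloor\eps n\rfloor,\qquad \lambda=n/r\ge1/\eps .
\]
Since $\binom nj\le\lambda^jr^j/j!$, for every real $k\ge0$ we have
\begin{equation}\label{eq:binom}
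\sum_{j\le k}\binom nj\le\lambda^ke^r\le\lambda^kq^r .
\end{equation}
Given $K_1,\dots,K_n\in\cK$, the \emph{misses} of a word $y$ are the elements of $M(y)=\{i:y_i\notin K_i\}$.

\begin{lemma}\label{lem:start}
There are $K_1,\dots,K_n\in\cK$ for which the set $F_0$ of codewords with exactly $r$ misses has size at least $\lambda^rq^{-4r}$.
\end{lemma}

\begin{proof}
Take an optimal $Q$ in the definition of $\pi$. By deleting elements of $K$ at random, we may assume that $\Pr[a\in K]=\pi$ for every $a$. As $|K|\le q-1$, this gives $1-\pi\ge1/q$. Draw the $K_i$ independently from $Q$. Then
\[
\E|F_0|=|C|\binom nr(1-\pi)^r\pi^{n-r}\ge q^{-\eps n}\lambda^rq^{-r}\ge\lambda^rq^{-4r}.\qedhere
\]
\end{proof}

Fix these sets $K_i$. Words that have the same misses, with the same symbols on them, form a confusable set. Hence each such pattern is shared by fewer than $L$ codewords.

\begin{lemma}\label{lem:select}
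There are families $F_0\supseteq F_1\supseteq\dots\supseteq F_T$, sets $[n]=A_0\supseteq A_1\supseteq\dots\supseteq A_T$, words $x^t\in F_{t-1}$ and symbols $a_t$, such that the following hold for $1\le t\le T$.
\begin{enumerate}
\item[(i)] $A_t=\{i\in A_{t-1}\setminus M(x^t):x^t_i=a_t\}$.
\item[(ii)] All words of $F_t$ agree with one another on $M(x^t)$.
\item[(iii)] All words of $F_t$ have the same misses outside $A_t$, with the same symbols on them.
\item[(iv)] Their common number $r_t$ of misses inside $A_t$ satisfies $r_t\ge r/(2q)^t$, and $|F_t|\ge\lambda^{r_t}q^{-4(t+1)r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (iii) and (iv) hold for $t=0$, with $r_0=r$. Suppose that they hold for $t-1$, and write $F=F_{t-1}$, $A=A_{t-1}$ and $s=r_{t-1}$. By the choice of $\eps$,
\[
\frac s2\log_q\lambda\ge\frac{r\,(4q)^T}{2(2q)^{T-1}}=2^Tqr\ge4(t+1)r .
\]
Therefore $|F|\ge\lambda^sq^{-4tr}\ge\lambda^{s/2}q^{4r}$. Let $x^t$ be any word of $F$.

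We first count the words of $F$ that have at most $s/2$ misses in $A\setminus M(x^t)$. Their misses outside $A$ are fixed. By \eqref{eq:binom}, there are at most $\lambda^{s/2}q^r$ choices for the misses in $A\setminus M(x^t)$. There are at most $2^r$ choices for the misses in $M(x^t)$, and at most $q^r$ for the symbols on all misses. So the number of these words is at most $L\lambda^{s/2}q^{3r}\le|F|/2$.

Every other word $y\in F$ has more than $s/2$ misses in $A\setminus M(x^t)$. Split this set into $q$ parts according to the symbol of $x^t$. Some part contains at least $s/(2q)$ misses of $y$. There are at most $qr$ possibilities for that part and its number of misses. Keep the most popular possibility, which defines $a_t$, $A_t$ and $r_t\ge s/(2q)$.

Each remaining word has exactly $s-r_t$ misses in $A\setminus A_t$. Group the words by these misses, by the symbols on them, and by the restriction to $M(x^t)$. There are at most $\lambda^{s-r_t}q^{3r}$ groups. Let $F_t$ be a largest one. Then (i)--(iii) hold, and for large $n$,
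\[
|F_t|\ge\frac{|F|}{2qr\cdot\lambda^{s-r_t}q^{3r}}\ge\lambda^{r_t}q^{-4(t+1)r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The word $x^t$ has no miss in $A_t$, while every later word has $r_t>0$ misses there. So $x^1,\dots,x^T$ are distinct. Since $T=qL$, there is a symbol $a$ for which $S=\{x^t:a_t=a\}$ has at least $L$ elements. We show that $S$ is confusable, which is a contradiction.

Fix $i\in[n]$. If no word of $S$ misses at $i$, then all their symbols lie in $K_i$. Suppose instead that $x^k\in S$ misses at $i$. Then $i\notin A_k$. Let $j\le k$ be the first index with $i\notin A_j$.

Every $x^t\in S$ with $t<j$ has $x^t_i=a$, because $i\in A_t$. Every $x^t$ with $t>j$ belongs to $F_j$, and we claim that all words of $F_j$ agree at $i$. If $k=j$, this is (ii). If $k>j$, then $x^k\in F_j$ has a miss at $i\notin A_j$, and the claim follows from (iii). Counting also the symbol $x^j_i$, the words of $S$ use at most three symbols at $i$, and these form a member of $\cK$.
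\end{proof}

\section{Upper bounds for random linear codes}\label{sec:upper}

From now on $q$ is a prime power, and $p>0$ or $\ell\nmid q$. It follows that $0<h<1$ and that
\begin{equation}\label{eq:nondeg}
\text{no }\nu_K\text{ is the uniform distribution on a coset of an additive subgroup of }\F_q .
\end{equation}
All constants depend only on $q$, $\ell$ and $p$.

\begin{proposition}\label{prop:upper}
Let $K$ be a random $\ell$-subset of $\F_q$, and let $V$ be a vector space of $\F_q$-valued random variables on the same finite probability space. Suppose that $\eps\in(0,1)$ and that
\begin{equation}\label{eq:hyp}
H(U)\ge(h+\eps)\dim U\qquad\text{for all subspaces }U\subseteq V .
\end{equation}
Let $\cL\subseteq V$ be a set of variables close to $K$. Then $|\cL|=O(1/\eps)$. If $\gcd(\ell,q)=1$, then $|\cL|\le c/\eps+O(1)$.
\end{proposition}

This implies the upper bounds in Theorem~\ref{thm:rlc}. Let $b$ be the least integer exceeding the bound of the proposition for the parameter $\eps-\eps^2$, and apply Fact~\ref{fact:mrrsw}(1) with $\eta=\eps^2$. If $b$ codewords lay in a ball, then their span, with $K=K_i$ for a uniform $i$, would contradict the proposition. Finally, $1/(\eps-\eps^2)=1/\eps+O(1)$.

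\subsection{The entropy cost of a linear relation}

We treat relations with two terms, with boundedly many terms, and with many terms in turn.

\begin{lemma}\label{lem:two}
There is a constant $A\ge1$ with the following property. Suppose that $Z$ determines $K$ and $u$, that $\lambda\in\F_q^*$, and that both $X$ and $\lambda X+u$ are close to $K$. Then
\[
\Pr[\lambda K+u\ne K]\le A\bigl(h-H(X\mid Z)\bigr).
\]
\end{lemma}

\begin{proof}
The variable $X$ is close to both $K$ and $K'=\lambda^{-1}(K-u)$. By \eqref{eq:gibbs},
\[
\E\bigl[D(P_{X\mid Z}\|\nu_K)+D(P_{X\mid Z}\|\nu_{K'})\bigr]\le2\bigl(h-H(X\mid Z)\bigr).
\]
Whenever $K\ne K'$, the distributions $\nu_K$ and $\nu_{K'}$ are a constant apart in total variation. By Pinsker's inequality, the sum in brackets is then at least a positive constant.
\end{proof}

\begin{lemma}\label{lem:sum}
If $X_1,X_2$ are independent with law $\nu_K$, for a fixed $K$, and $a_1,a_2\ne0$, then $H(a_1X_1+a_2X_2)>h$.
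\end{lemma}

\begin{proof}
The difference between the two sides is $I(a_1X_1+a_2X_2;X_2)$. If it vanishes, then the law of $a_1X_1$ is invariant under the additive group generated by differences of values of $a_2X_2$. This group is at least as large as the support of $a_1X_1$. So $a_1X_1$ is uniform on one of its cosets, contrary to \eqref{eq:nondeg}.
\end{proof}

\begin{lemma}\label{lem:short}
For every $m$ there is $\gamma_m>0$ with the following property. Let $3\le s\le m$, let $X_1,\dots,X_s$ be close to $K$, and let $u=\sum_ja_jX_j$ with all $a_j\ne0$. Then
\[
H(X_1,\dots,X_s\mid K,u)\le(s-1)h-\gamma_m .
\]
\end{lemma}

\begin{proof}
Put $Z=(K,u)$. The left side equals $H(X_1,\dots,X_{s-1}\mid Z)$, which is at most $(s-1)h$. If equality holds, then \eqref{eq:gibbs} shows that given $Z$, the variables $X_1,\dots,X_{s-1}$ are independent with law $\nu_K$. But then $H(X_s\mid Z)\ge H(a_1X_1+a_2X_2\mid Z)>h$ by Lemma~\ref{lem:sum}, contradicting \eqref{eq:gibbs}.

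So the inequality is strict. There are finitely many choices of $s$ and the $a_j$. For each, the allowed laws of $(K,X_1,\dots,X_s)$ form a compact set, on which the left side is continuous.
\end{proof}

\begin{lemma}\label{lem:long}
There are constants $t\in\mathbb N$ and $\gamma>0$ with the following property. Let $X_1,\dots,X_s$ be close to $K$. Let $N\subseteq\F_q^s$ be a subspace of dimension $k$, all of whose nonzero vectors have Hamming weight greater than $tk$. Suppose that $Z$ determines $K$ and determines $\sum_ja_jX_j$ for every $a\in N$. Then
\[
H(X_1,\dots,X_s\mid Z)\le(s-k)h-k\gamma .
\]
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\chi$, and put $\hat\nu_K(b)=\sum_x\nu_K(x)\chi(bx)$. Let $W$ be the additive group generated by differences of elements in the support of $\nu_K$. Then $|\hat\nu_K(b)|=1$ for exactly $q/|W|$ values of $b$, and $|\hat\nu_K(b)|<1$ otherwise. The law $\nu_K$ lives on a coset of $W$ and is not uniform there, so $|W|>q^h$. Hence we can fix $t$ and $\gamma$ such that, for every $K$,
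\[
q^{-1}\sum_b|\hat\nu_K(b)|^t\le q^{-h-\gamma}.
\]

There are $t$ disjoint sets of $k$ coordinates such that $N$ projects bijectively onto each. Indeed, we can choose them greedily, since deleting at most $tk$ coordinates leaves the projection of $N$ injective.

Given $Z$, the vector $X$ lies in a known coset $\Omega$ of $N^\perp$. By Fourier inversion, followed by H\"older's inequality over these $t$ sets,
\[
\nu_K^{\otimes s}(\Omega)\le q^{-k}\sum_{a\in N}\prod_j|\hat\nu_K(a_j)|\le\Bigl(q^{-1}\sum_b|\hat\nu_K(b)|^t\Bigr)^k\le q^{-k(h+\gamma)} .
\]
Comparing the conditional law of $X$ with $\nu_K^{\otimes s}$ conditioned on $\Omega$, we get
\[
H(X\mid Z)\le\sum_j\E\log_q\frac1{\nu_K(X_j)}+\E\log_q\nu_K^{\otimes s}(\Omega)\le sh-k(h+\gamma).\qedhere
\]
\end{proof}

\subsection{The structure of a list}

Given a subspace $U_0\subseteq V$, call two elements of $\cL\setminus U_0$ \emph{parallel} if they span the same line in $V/U_0$.

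\begin{lemma}\label{lem:structure}
In the setting of Proposition~\ref{prop:upper}, there are a subspace $U_0$ of dimension $O(1)$ and elements $Y_1,\dots,Y_d\in\cL$, linearly independent modulo $U_0$, such that all but $O(1)$ elements of $\cL$ are parallel to some $Y_i$. Moreover,
\begin{equation}\label{eq:budget}
\sum_{i=1}^d\bigl(h-H(Y_i\mid K,U_0)\bigr)\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Define the \emph{surplus} of a subspace by $\sur(U)=H(K,U)-h\dim U$. It is nonnegative by \eqref{eq:hyp}, and $\sur(0)\le\kappa$. If $U'=U+\spn S$ for some $S\subseteq\cL$, then
\begin{equation}\label{eq:sur}
\sur(U')=\sur(U)+H(S\mid K,U)-h(\dim U'-\dim U).
\end{equation}
With $t$ and $\gamma$ from Lemma~\ref{lem:long}, put $k=\lfloor\kappa/\gamma\rfloor+1$ and $m=tk$.

Start with $U=0$. As long as some $S\subseteq\cL$ with $3\le|S|\le m$ is minimally dependent modulo $U$, add $\spn S$ to $U$. By Lemma~\ref{lem:short} and \eqref{eq:sur}, each step lowers the surplus by at least $\gamma_m$. So the process stops at a space $U_0$ with $\dim U_0\le m\kappa/\gamma_m$ and $\sur(U_0)\le\kappa$.

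Choose a representative of each parallel class. Every set of at most $m$ representatives is independent modulo $U_0$. Suppose that the space of relations among them, modulo $U_0$, has dimension at least $k$. By deleting representatives one at a time, we find a set $S$ whose space of relations has dimension exactly $k$. Lemma~\ref{lem:long} and \eqref{eq:sur} then give $\sur(U_0+\spn S)\le\kappa-k\gamma<0$, which is impossible.

So after discarding fewer than $k$ classes, the representatives $Y_1,\dots,Y_d$ are independent modulo $U_0$. Each class, and $U_0$ itself, has at most $q^{\dim U_0+1}=O(1)$ elements. Finally, \eqref{eq:sur} with $S=\{Y_1,\dots,Y_d\}$ gives $H(S\mid K,U_0)\ge dh-\kappa$, and \eqref{eq:budget} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Apply Lemma~\ref{lem:structure}. We have $d(h+\eps)\le H(Y_1,\dots,Y_d)\le\kappa+dh$, so $d\le\kappa/\eps$. Parallel classes have bounded size, so $|\cL|=O(1/\eps)$.

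Now assume that $\gcd(\ell,q)=1$. Then no $\ell$-set is invariant under a nonzero translation, since the orbits of such a translation have size equal to the characteristic.

Put $\psi(\eta)=\eta\log_q(e(2q)^q/\eta)$. We will use the following standard estimate. If a random variable takes at most $(2q)^q$ values in all, and at most $N$ values outside an event of probability $\eta$, then its entropy is at most $\log_qN+\psi(\eta)$. Fix a constant $\eta_0\in(0,1)$ such that
\[
\psi(\eta)<\min\{h,\ c/(2q^2)\}\qquad\text{for all }\eta\le\eta_0 .
\]
The terms in \eqref{eq:budget} are nonnegative. So after discarding $O(1)$ more classes and renumbering, we may assume that each term is at most $\eta_0/(qA)$. We may also assume that $d\ge1$.

\paragraph{The symmetries.}
Consider all pairs $(\lambda,u)\in\F_q^*\times U_0$ such that $\lambda Y_i+u\in\cL$ for some $i\le d$. By Lemma~\ref{lem:two}, each satisfies $\Pr[\lambda K+u\ne K]\le\eta_0/q$.

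Suppose that $(\lambda,u)$ and $(\lambda,u')$ both occur. Outside an event of probability at most $\eta_0$, the set $K$ is invariant under translation by $u-u'$, and so $u-u'$ takes the value $0$. Thus $H(u-u')<h$, and \eqref{eq:hyp} forces $u=u'$ in $V$.

The pairs therefore have the form $(\lambda,u_\lambda)$, for $\lambda$ in some set $\Lambda\subseteq\F_q^*$. Let $G$ be the group generated by $\Lambda$, and let $g=|G|$. Every remaining class has at most $g$ elements.

\paragraph{The case $g=1$.}
The function $Q(S)=q\,\nu_S(0)/\binom q\ell$ is a probability distribution on $\ell$-sets, and $\nu_{K-Y_1}(0)=\nu_K(Y_1)$. Hence
\[
H(K-Y_1)\le\E\log_q\frac1{Q(K-Y_1)}\le\kappa-1+h=c_1 .
\]
The variables $Y_i-Y_1$ for $2\le i\le d$ are linearly independent and close to $K-Y_1$. So $(d-1)(h+\eps)\le c_1+(d-1)h$. This gives $|\cL|\le d+O(1)\le c_1/\eps+O(1)$.

\paragraph{The case $g\ge2$.}
Let $E$ be the event that all the maps $x\mapsto\lambda x+u_\lambda$ preserve $K$, and put $\eta=1-\Pr[E]\le\eta_0$. Fix $\lambda_0\in\Lambda\setminus\{1\}$ and let $w=u_{\lambda_0}/(1-\lambda_0)\in U_0$.

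On $E$, the commutator of two of these maps is a translation that preserves $K$, so it is trivial. All the maps therefore fix $w$, the unique fixed point of the map with multiplier $\lambda_0$. In other words, on $E$ the set $K'=K-w$ is $G$-invariant, and all the variables $u'_\lambda=u_\lambda-(1-\lambda)w$ vanish.

A $G$-invariant set is a union of cosets of $G$, possibly together with $0$. So $g$ is admissible, and there are $q^{c_g/g}$ invariant $\ell$-sets. Thus $Z=(K',(u'_\lambda)_{\lambda\in\Lambda})$ satisfies
\[
H(Z)\le c/g+\psi(\eta).
\]

The variables $Y'_i=Y_i-w$ are linearly independent and close to $K'$. Call $i$ \emph{full} if the class of $Y_i$ has exactly $g$ elements, and let $d_1$ be the number of full indices. If $i$ is full, then $\lambda Y'_i+u'_\lambda$ is close to $K'$ for every $\lambda\in\Lambda$. Also, $\lambda K'+u'_\lambda=K'$ exactly when $\lambda K+u_\lambda=K$. So Lemma~\ref{lem:two} and a union bound give $H(Y'_i\mid Z)\le h-\eta/(qA)$ for full $i$. Applying \eqref{eq:hyp} to the span of all the $Y'_i$, we obtain
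\begin{equation}\label{eq:final}
d\eps\le\frac cg+\psi(\eta)-\frac{d_1\eta}{qA}.
\end{equation}

If $d_1\le d/2$, then
\[
|\cL|\le\Bigl(g-\frac12\Bigr)d+O(1)\le\Bigl(g-\frac12\Bigr)\Bigl(\frac cg+\frac c{2q^2}\Bigr)\frac1\eps+O(1)\le\frac c\eps+O(1).
\]
If $d_1>d/2$, we use $\sup_{\eta>0}(\psi(\eta)-\beta\eta)=O(q^{-\beta})$. Then \eqref{eq:final} gives $d\eps\le c/g+O(1/d)$. Either $d\le c/(g\eps)$, or the error term is $O(\eps)$. In both cases $|\cL|\le gd+O(1)\le c/\eps+O(1)$. \qed

\section{Lower bounds for random linear codes}\label{sec:lower}

Put $\eps'=\eps+\eps^2$ and $\theta=h+\eps'$. A standard submodularity argument lets us check the hypothesis of Fact~\ref{fact:mrrsw}(2) on very few subspaces.

\begin{lemma}\label{lem:invariant}
Let $K$ be a random $\ell$-set and let $X$ be a random vector in $\F_q^b$. Let $\Gamma$ be a group of linear maps preserving the law of $X$. Suppose that $H(U)\ge\theta\dim U$ for every $\Gamma$-invariant space $U$ of linear forms in $X$. Suppose also that $L$ distinct linear forms in $X$ are close to $K$, and that with positive probability they all lie in $K$. Then a random linear code of rate $1-h-\eps$ has $\LS(C)\ge L$ with probability $1-o(1)$.
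\end{lemma}

\begin{proof}
The function $\phi(U)=H(U)-\theta\dim U$ satisfies $\phi(U+U')+\phi(U\cap U')\le\phi(U)+\phi(U')$. Its minimizers are therefore closed under sums, and the largest minimizer is $\Gamma$-invariant. Hence $\phi\ge0$ on all subspaces.

Round the law of $(K,X)$ down to multiples of $1/n$, and put the leftover mass on an outcome in which all $L$ forms lie in $K$. The forms remain close to $K$. By Fact~\ref{fact:mrrsw}(2), with probability $1-o(1)$ the code contains $b$ words whose joint law is the rounded law of $X$. Assign sets $K_i$ to the coordinates so as to realize the rounded law of $(K,X)$. The $L$ forms now give codewords in one ball. They are distinct for large $n$, because every nonzero form has positive entropy.
\end{proof}

In each construction below, $X_1,\dots,X_d$ are independent with law $\nu_K$ given $K$. Distinct sets $K$ give distinct laws, so $H(K\mid X_1,\dots,X_d)\le e^{-\Omega(d)}$ by the inequalities of Hoeffding and Fano. If $d=\Omega(1/\eps)$ and $\eps$ is small, it follows that
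\begin{equation}\label{eq:joint}
H(X_1,\dots,X_d)\ge dh+H(K)-\eps' .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rlc}]
We first recover the constant $c_1$ of \cite{RY}. Note that $c_1\ge h>0$. Let $K$ be a uniform $\ell$-set, let $d=\lfloor c_1/\eps'\rfloor$, and let $\Gamma$ permute the $X_i$. An invariant space that contains a form with two unequal coefficients contains every $X_i-X_j$. This leaves three nonzero spaces to check.
\begin{itemize}
\item The span of $\sum_iX_i$ has entropy at least $H(X_1+X_2\mid K)\ge\theta$, by Lemma~\ref{lem:sum}.
\item The span of the differences has entropy at least $dh+\kappa-1-\eps'\ge(d-1)\theta$, by \eqref{eq:joint}.
\item The whole space has entropy at least $dh+\kappa-\eps'\ge d\theta$.
\end{itemize}
Lemma~\ref{lem:invariant} gives $\LS(C)\ge d=c_1/\eps-O(1)$.

Next let $g$ be admissible with $c_g>0$, and let $G\subseteq\F_q^*$ be the subgroup of order $g$. Let $K$ be a uniform $G$-invariant $\ell$-set, and put $d=\lfloor c_g/(g\eps')\rfloor-1$. Let $\Gamma$ permute the $X_i$ and multiply each of them separately by elements of $G$. The only nonzero invariant space is the whole space, and by \eqref{eq:joint} its entropy is at least $d\theta$. The $gd$ forms $\lambda X_i$ with $\lambda\in G$ are close to $K$. So $\LS(C)\ge gd=c_g/\eps-O(1)$.
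\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subfield}]
Let $u$ be uniform on $\F_q^*$, let $K=u\F_\ell$, and put $d=\lfloor(\log_q(q-1)-h)/\eps'\rfloor-1$. Given $u$, draw the $X_i$ independently from $\nu_K$. The law of $(u,X_1,\dots,X_d)$ is preserved by permuting the $X_i$. It is also preserved by replacing a single $X_i$ with $\lambda X_i+\mu u$, where $\lambda\in\F_\ell^*$ and $\mu\in\F_\ell$.

Since $\ell\ge3$, an invariant space containing a form that involves $X_i$ contains both $X_i$ and $u$. So the only nonzero invariant spaces are the span of $u$ and the whole space. Their entropies are $\log_q(q-1)\ge\theta$ and $\log_q(q-1)+dh\ge(d+1)\theta$. All $\ell(\ell-1)d$ forms $\lambda X_i+\mu u$ are close to $K$, and Lemma~\ref{lem:invariant} completes the proof.
\end{proof}

\end{document}
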